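\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\btl}{\blacktriangleleft}

\begin{document}

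\title{Braided homology of semisimple quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{MSC: 16T20, 17B37, 18M15, 19D55}
\centerline{Keywords: braided homology, cyclic homology, transmutation, quantum groups}

\begin{abstract}
We determine the braided Hochschild, cyclic and periodic cyclic homology of the transmutation of $\bC_q[G]$ in all degrees, for every complex semisimple group $G$, every $q$ that is not a root of unity and every ribbon automorphism. We also compute the top degree for all $q\neq0$. This extends and corrects a theorem of Hadfield and Kr\"ahmer on braided $SL(2)$.
\end{abstract}

\section{Introduction}

Hochschild homology of algebras in a braided category goes back to Baez \cite{baez}. Akrami and Majid \cite{am} added a cyclic theory, defined for any algebra $A$ with a ribbon automorphism $\sigma$. Hadfield and Kr\"ahmer \cite{hk} described the groups $H^{\Psi,\sigma}_*(A,A)$ as derived functors and applied this to the transmutation $B$ of $\bC_q[SL(2)]$, for $q$ not a root of unity. They found that the homology vanishes above degree three but not in degree three. So the dimension drop of ordinary Hochschild homology \cite{ft} does not occur. The lower degrees, cyclic homology and groups of higher rank were not treated, and we know of no later computation of them.

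In this paper $G$ is any connected complex semisimple group, $B$ is the transmutation of $\bC_q[G]$, and $\theta$ is its standard ribbon automorphism. For $q$ not a root of unity we prove (Theorem \ref{main}) that
$$H_n^{\Psi,\theta}(B,B)\cong \bC[G]^G\otimes H_n(G,\bC),\qquad
HP_n^{\Psi,\theta}(B)\cong\bigoplus_{k\equiv n \bmod 2}H_k(G,\bC),$$
where $H_*(G,\bC)$ is singular homology. The same theorem gives all cyclic homology groups, and shows that everything vanishes for the other ribbon automorphisms. We obtain parallel results for $\bC_q[G]$ with the braiding used by Baez (Theorem \ref{baezthm}). In particular its braided Hochschild homology differs from that of $\bC[G]$, which settles a point left open in \cite[Example 3.12]{hk}. Finally, we show that there is no dimension drop for \emph{any} $q\neq0$, and identify the group in degree $\dim G$ (Theorem \ref{top}). At roots of unity we do not determine the lower degrees.

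For $SL(2)$ our answer in degree three is a polynomial ring $\bC[t]$, whereas \cite[Theorem 6.5]{hk} states that it is $\bC$. That statement needs correction, as we explain in Example \ref{sl2}.

Several ingredients are known. The cohomology of $U_q(\mathfrak g)$ for generic $q$ was computed by Drupieski \cite{dr}. The resulting isomorphism $\Tor^B_*(\bC,\bC)\cong H_*(G,\bC)$ appears, for $q$ not a root of unity, in Bai's work \cite{bai} as the derived skein algebra of the sphere, and is credited there to Gunningham. We include a proof. Bartulovi\'c \cite{bar} related the Akrami--Majid objects of a coend to string links, and Bichon and Nguyen \cite{bn} studied the homological dimension of the algebras underlying braided Hopf algebras. Our main new step concerns the cyclic structure. We split it into one cyclic module for each simple comodule. The summand of the trivial comodule carries a Hopf algebra structure on its homology, and an argument of Browder \cite{br} makes its spectral sequence degenerate. On the other summands the square of the periodicity operator is zero, as we see by differentiating the axioms of a ribbon category with respect to $q$.

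The paper is organised as follows. Section \ref{s2} fixes conventions and recalls transmutation. In Section \ref{s3} we decompose the two paracyclic modules and express their Hochschild homology through one graded space $\Lambda$. Section \ref{s4} makes $\Lambda$ a Hopf algebra and draws the consequences for cyclic homology. Section \ref{s5} treats the top degree for arbitrary $q$, and the final section contains the complete computation.

\section{Coribbon Hopf algebras and transmutation}\label{s2}

\subsection{Braided Hochschild and cyclic homology}

Let $(H,\mathbf r,\mathbf s)$ be a coribbon Hopf algebra over $\bC$, with the conventions of \cite[Section 2]{hk}. Its right comodules have the braiding and twist
$$\Psi(x\otimes y)=y_{(0)}\otimes x_{(0)}\,\mathbf r(x_{(1)},y_{(1)}),\qquad \theta(x)=x_{(0)}\,\mathbf s(x_{(1)}).$$
We write $\cC_f$ for the category of finite-dimensional comodules, abbreviate $X\otimes Y$ to $XY$, and identify $(XY)^*$ with $Y^*X^*$. On a longer product, $\Psi_i$ braids the factors $i$ and $i+1$. Put $\tau_{X,Y}=\Psi_{X,Y}(\id\otimes\theta_Y)$. From $\theta_{XY}=\Psi^2(\theta_X\otimes\theta_Y)$ we get
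\begin{equation}\label{tau}
\tau_{X,\bC}=\id,\qquad \tau_{X,YW}=\tau_{WX,Y}\,\tau_{XY,W},\qquad \tau_{Y,X}\,\tau_{X,Y}=\theta_{XY}.
\end{equation}
Since $\mathbf s\circ S=\mathbf s$,
\begin{equation}\label{slide}
(\theta_X\otimes\id)p=(\id\otimes\theta_Y)p\quad\mbox{for coinvariant }p\in XY .
\end{equation}
The pair $(\Psi^{-1},\theta^{-1})$ comes from a second coribbon structure on $H$, which we call the mirror. A bar on $\tau$, or on a paracyclic module, refers to the mirror. Thus
\begin{equation}\label{mirror}
\bar\tau_{X,Y}=\Psi_{Y,X}^{-1}(\id\otimes\theta_Y^{-1}),\qquad \bar\tau_{X,Y}\,\theta_{XY}=\Psi_{X,Y}(\theta_X\otimes\id).
\end{equation}

A ribbon automorphism of an algebra $(A,\mu)$ in a braided category is a unital invertible morphism $\sigma$ with $\sigma\mu=\mu(\sigma\otimes\sigma)\Psi^2$. For comodule algebras $\theta$ is an example. The objects $A^{\otimes(n+1)}$ form a paracyclic module. The faces $d_0,\dots,d_{n-1}$ multiply neighbours, the degeneracies insert $1$, and
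$$t_n=(\sigma\otimes\id)\Psi_{A^{\otimes n},A},\qquad d_n=d_0t_n .$$
Its simplicial homology is $H^{\Psi,\sigma}_*(A,A)$. The quotient by the image of $\id-T$, where $T=t_n^{n+1}$, is a cyclic module. Its cyclic and periodic cyclic homology are $HC_*^{\Psi,\sigma}(A)$ and $HP_*^{\Psi,\sigma}(A)$. We write $\sS$ for the periodicity operator.

In any paracyclic module $T$ is chain homotopic to the identity \cite{gj}. We use repeatedly that \emph{a paracyclic module on which $\id-T$ is invertible is acyclic}.

\subsection{The transmutation}

The space $H$ is spanned by the matrix coefficients $[X;\xi\otimes x]=\xi(x_{(0)})x_{(1)}$, where $X\in\cC_f$, $\xi\in X^*$ and $x\in X$. The relations are $[X;\xi f\otimes x]=[Y;\xi\otimes fx]$ for morphisms $f:X\to Y$. That is, $H$ is the coend of the spaces $X^*X$.

The transmutation $B$ is this coend regarded as a comodule, with the product induced by
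$$\Psi_1\Psi_2:X^*XY^*Y\to(XY)^*XY .$$
This is the product $a_{(2)}b_{(2)}\mathbf r(S(a_{(1)})a_{(3)},Sb_{(1)})$ of \cite[Section 6]{hk}. With the coalgebra structure of $H$, it is a braided Hopf algebra \cite[Section 7.4]{majid}, and its antipode satisfies $\underline S^2=\theta_B$ \cite{lyu}. Let $\mathbf q=\mathbf r_{21}\mathbf r$. Then $l(b)=\mathbf q(b,\cdot)$ defines an algebra map $l:B\to H^\circ$ that preserves counits. It intertwines the action $\triangleright$ of $H^\circ$ on the comodule $B$ with the left adjoint action \cite[Section 7.4]{majid}.

The maps $(\id\otimes\Psi_{Y,B}^{-1})(\Psi_{B,Y^*}\otimes\id):BY^*Y\to Y^*YB$ induce an endomorphism $\kappa$ of $BB$, and
\begin{equation}\label{comm}
\mu\kappa=\mu .
\end{equation}
Indeed, on $X^*XY^*Y$ the two sides differ by $\Psi_1\Psi_3^{-1}=(\Psi_{Y,X})^*\otimes\Psi_{Y,X}^{-1}$, which is invisible in the coend. In particular the algebra $Z$ of coinvariants of $B$ is central. It lies in
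$$B^{\rm tr}=\{x\in B:\Psi^2(x\otimes y)=x\otimes y\mbox{ for all }y\in Y,\ Y\in\cC_f\}.$$

\begin{lemma}\label{ft}
We have $H_*^{\Psi,\theta}(B,B)\cong\Tor_*^B(R(B),\bC)$, where $R(B)$ is $B$ with the right action $x\btl b=S^{-1}(l(b))\triangleright x$. The invariants of this action are $B^{\rm tr}$.
\end{lemma}
\begin{proof}
By \cite[Theorem 4.2]{hk} the isomorphism holds with
$$\btl\;=\mu(\theta\underline S^{-1}\otimes\mu)(\Psi\otimes\id)(\id\otimes\Delta),$$
and here $\theta\underline S^{-1}=\underline S$. As $\Delta$ inserts a coevaluation into $Y^*Y$, naturality gives
$$(\id\otimes\kappa)(\Psi\otimes\id)(\id\otimes\Delta)=(\Delta\otimes\id)\kappa .$$
By (\ref{comm}) and the antipode axiom, $\btl\;=(\e\otimes\id)\kappa$. On $BY^*Y$ this is $(\id\otimes\ev_Y)(\Psi^2_{B,Y^*}\otimes\id)$, which identifies the invariants. It also gives $x\btl b=x_{(0)}\mathbf q(x_{(1)},Sb)$, and $\mathbf q(a,Sb)=\mathbf q(b,S^{-1}a)$.
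\end{proof}

\section{Paracyclic modules from trace functors}\label{s3}

In this section and the next, $H$ is cosemisimple with simple comodules $V_\lambda$, where $V_0=\bC$. We assume that the scalar $\theta_\lambda$ by which $\theta$ acts on $V_\lambda$ differs from $1$ for $\lambda\neq0$. The mirror satisfies the same assumptions.

\subsection{Trace functors}

The following is a variant of a notion of Kaledin \cite{kal}.

\begin{defn}
A trace functor is a linear functor $\Phi$ from $\cC_f$ to finite-dimensional vector spaces, with natural isomorphisms $\tau_{X,Y}:\Phi(XY)\to\Phi(YX)$ that satisfy the first two identities in (\ref{tau}).
\end{defn}

For $\bX=(X_0,\dots,X_n)$ write $|\bX|=X_0\cdots X_n$. Given trace functors $\Phi,\Phi'$, let $C_n(\Phi,\Phi')$ be the coend of $\Phi(|\bX|)^*\otimes\Phi'(|\bX|)$ over the $n+1$ variables separately. We denote its generators by $[\bX;\xi\otimes x]$. For $i<n$ the face $d_i$ regards $X_iX_{i+1}$ as one variable, and the degeneracies insert the variable $\bC$. With $\tau=\tau_{X_0\cdots X_{n-1},X_n}$, put
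$$t_n[\bX;\xi\otimes x]=[(X_n,X_0,\dots,X_{n-1});\xi\tau^{-1}\otimes\tau x],\qquad d_n=d_0t_n .$$
The two axioms say that $s_0t_n=t_{n+1}^2s_n$ and $d_nt_n=t_{n-1}d_{n-1}$, and the other paracyclic identities follow at once. The operator $T$ is conjugation by $\tau_{\bC,|\bX|}$.

The forgetful functor $\omega$ and the functors $\Phi_\lambda=\Hom(V_\lambda,-)$ are trace functors via $\tau$. Put $\cE=C(\omega,\omega)$ and $C^{\lambda\nu}=C(\Phi_\lambda,\Phi_\nu)$. Then $\cE_n=H^{\otimes(n+1)}$, and as paracyclic $H$-bicomodules
\begin{equation}\label{decomp}
\cE=\bigoplus_{\lambda,\nu}C^{\lambda\nu}\otimes V_\lambda^*V_\nu,\qquad T=\theta_\nu/\theta_\lambda\ \mbox{ on }C^{\lambda\nu}.
\end{equation}
Each $C^{\lambda\lambda}$ is thus a cyclic module. Its degree zero part is spanned by $e_\lambda=[V_\lambda;\id^*\otimes\id]$.

\begin{example}\label{baezex}
Baez's braiding on the algebra $H$ is
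$$f\otimes g\mapsto\bar{\mathbf r}(f_{(1)},g_{(1)})\,g_{(2)}\otimes f_{(2)}\,\mathbf r(f_{(3)},g_{(3)}),$$
with ribbon automorphism $\id$ \cite[Example 2.7]{hk}. On matrix coefficients it is conjugation by $\Psi_{X,Y}$. Conjugation by $\theta_{X_n}$ is trivial in the coend, so the paracyclic module of this ribbon algebra is $\cE$.
\end{example}

Let $z$ be a monoidal automorphism of the identity functor of $\cC_f$. The maps $\id\otimes z_X$ on $X^*X$ induce a colinear algebra automorphism $z_*$ of $B$, so $\theta z_*$ is a ribbon automorphism. Let $\cE^z$ be $\cE$ with $\tau x$ replaced by $\tau(\id\otimes z_{X_n})x$ in the definition of $t_n$.

Define a colinear bijection $\iota:B^{\otimes(n+1)}\to H^{\otimes(n+1)}$ by the braid
$$X_0^*X_0\cdots X_n^*X_n\longrightarrow|\bX|^*|\bX|$$
that moves $X_1^*,\dots,X_n^*$ in turn to the far left, using $\Psi_{-,X_j^*}$. The target carries the coaction of $|\bX|^*|\bX|$. By naturality of $\Psi$, the map $\iota$ respects the degeneracies and $d_0,\dots,d_{n-1}$.

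\begin{prop}\label{iota}
The map $\iota$ identifies the coinvariant part of the paracyclic module of $(B,\theta z_*)$ with that of $\bar\cE^z$. For $z=\id$ this is $\bigoplus_\lambda\bar C^{\lambda\lambda}$.
\end{prop}
\begin{proof}
It remains to compare the operators $t_n$. Since $z$ contributes the same factor to both, we take $z=\id$. Put $X=X_0\cdots X_{n-1}$, $Y=X_n$ and $W=Y^*X^*$. On $Y^*X^*XY$,
$$\iota t_n\iota^{-1}=(\Psi_1\Psi_2)\,\Psi_1^2\,(\Psi_2\Psi_3)\,(\theta_{Y^*}\otimes\id\otimes\id\otimes\theta_Y).$$
Here $\Psi_2\Psi_1^2\Psi_2=\Psi^2_{W,Y}=\theta_{WY}(\theta_W^{-1}\otimes\theta_Y^{-1})$. On coinvariants of $WYX$ we may replace $\theta_{WY}$ by $\theta_X$, by (\ref{slide}). The operator becomes
$$\Psi_{Y^*,X^*}\theta_W^{-1}(\theta_{Y^*}\otimes\id)\ \otimes\ \Psi_{X,Y}(\theta_X\otimes\id)=(g^*)^{-1}\otimes g,$$
where $g=\bar\tau_{X,Y}\theta_{XY}$ by (\ref{mirror}). The two factors $\theta_{XY}^{\pm1}$ cancel on coinvariants, again by (\ref{slide}).
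\end{proof}

\subsection{Hochschild homology}

Put $\Lambda=H_*(C^{00})$, and let $\bC_z$ be the $B$-module given by the character $\e z_*$.

\begin{prop}\label{hoch}
\begin{enumerate}
\item $\Lambda\cong\Tor^B_*(\bC,\bC)$.
\item Left multiplication on the first tensor factor gives an isomorphism of bicomodules $H\otimes\Lambda\to H_*(\cE)$. Hence $H_*(C^{\lambda\lambda})=e_\lambda\Lambda\cong\Lambda$, and $C^{\lambda\nu}$ is acyclic for $\lambda\neq\nu$.
\item If $z\neq\id$, then $\cE^z$ is acyclic.
\end{enumerate}
\end{prop}
\begin{proof}
Left multiplication by a matrix coefficient of $W$ replaces $X_0$ by $WX_0$. This commutes with the degeneracies and with $d_0,\dots,d_{n-1}$. It also commutes with $d_n$: we have $\tau_{WX,Y}=(\Psi_{W,Y}\otimes\id)(\id\otimes\tau_{X,Y})$, and conjugation by $\Psi_{W,Y}$ is trivial once $YWX_0$ is a single variable. So $\cE^z$ is a simplicial left Hopf module over $H$. By the fundamental theorem of Hopf modules,
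$$\cE^z\cong H\otimes{}^{co}\cE^z,\qquad{}^{co}\cE^z\cong\bC\otimes_H\cE^z,$$
where ${}^{co}$ denotes coinvariants of the left coaction.

We claim that $\iota:B^{\otimes n}\to H^{\otimes n}=\bC\otimes_H\cE^z_n$ identifies the last object with the bar construction for $\Tor^B_*(\bC,\bC_z)$. Only the last face is not immediate. Put $X=X_1\cdots X_{n-1}$ and $Y=X_n$. Then $\iota$ followed by conjugation by $\Psi_{X,Y}$ is
$$\Psi_1^{-1}\Psi_3\Psi_1\Psi_2=\id\otimes\Psi_{X,Y^*Y}:X^*XY^*Y\to X^*Y^*YX .$$
Applying $z_Y$ and $\ev_Y$ gives $\id\otimes\e z_*$ by naturality, which proves the claim.

For $z=\id$ we have ${}^{co}\cE=\bigoplus_\nu C^{0\nu}\otimes V_\nu$. The summands with $\nu\neq0$ are acyclic, because $T=\theta_\nu\neq1$ on them. This proves 1 and 2.

If $z\ne\id$, choose $\lambda$ with $z_{V_\lambda}\neq\id$. A nonzero coinvariant $c\in V_\lambda^*V_\lambda$ is central in $B$, and $\e(c)\neq0$ by semisimplicity. So $c$ acts by different scalars on $\bC$ and $\bC_z$, and the Tor groups vanish.
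\end{proof}

\section{Cyclic homology and the Hopf algebra $\Lambda$}\label{s4}

\subsection{Product and coproduct}

We write $\times$ for the degreewise tensor product of simplicial modules, and identify its homology by the Eilenberg--Zilber and K\"unneth theorems. Put $\bX\bY=(X_0Y_0,\dots,X_nY_n)$, and let $\pi:|\bX||\bY|\to|\bX\bY|$ be the shuffle composed of the maps $\Psi_{X_i,Y_j}$ with $j<i$. Define
$$m:\cE\times C^{00}\to\cE,\qquad[\bX;\xi\otimes x]\otimes[\bY;\eta\otimes y]\mapsto[\bX\bY;(\xi\otimes\eta)\pi^{-1}\otimes\pi(x\otimes y)].$$
Here $\eta$ and $y$ are coinvariant. The map $m$ is associative, unital and bicolinear. It respects the degeneracies and $d_0,\dots,d_{n-1}$, since crossings within one variable cancel in the coend. On $XX'YY'$ we have
\begin{equation}\label{key}
\tau_{XY,X'Y'}\,\Psi_2=\Psi_2\,(\tau_{X,X'}\otimes\tau_{Y,Y'})\,(\id_X\otimes\Psi^2_{X',YY'}),
\end{equation}
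because both sides equal $\Psi_2\Psi_1\Psi_3\Psi_2\Psi_3^2\Psi_2$ preceded by the twists of $X'$ and $Y'$. Take $X'=X_n$ and $Y'=Y_n$, with $X$ and $Y$ the products of the other variables. The double braiding fixes $x\otimes y$ and $\xi\otimes\eta$, so $m$ commutes with $t_n$.

We obtain maps of cyclic modules $C^{\lambda\lambda}\times C^{00}\to C^{\lambda\lambda}$. They make $\Lambda$ a graded algebra. By Proposition \ref{hoch}, $H_*(C^{\lambda\lambda})$ is the free right $\Lambda$-module on $e_\lambda$.

For any trace functor $\Phi$, dual bases $u_i,u^i$ of $\Phi(|\bX|)$ give a map of paracyclic modules
$$\Delta_\Phi:C^{00}\to C(\Phi_0,\Phi)\times C(\Phi,\Phi_0),\qquad[\bX;\xi\otimes x]\mapsto\sum_i[\bX;\xi\otimes u_i]\otimes[\bX;u^i\otimes x].$$
The map $\Delta_0=\Delta_{\Phi_0}$ makes $C^{00}$ a cyclic coalgebra. It is not multiplicative on chains, but we have:

\begin{prop}\label{bialg}
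We have $\bar C^{00}=C^{00}$. The maps $m$ and $\Delta_0$ make $\Lambda$ a connected graded bialgebra.
\end{prop}
\begin{proof}
On coinvariants of $XX'V_\nu$, (\ref{slide}) and (\ref{mirror}) give
$$(\tau_{X,X'}\otimes\id)(\id\otimes\Psi^2_{X',V_\nu})
=(\Psi_{X,X'}\otimes\id)(\id\otimes\theta_{X'V_\nu})(\id\otimes\id\otimes\theta_{V_\nu}^{-1})=\bar\tau_{X,X'}\otimes\id .$$
The case $\nu=0$ is the first claim. Let $\Gamma_\nu$ be the trace functor $X\mapsto\Hom(\bC,XV_\nu)$ with structure $\bar\tau$, so that $\Gamma_0=\Phi_0$. By semisimplicity, $g\otimes f\mapsto\pi(\id\otimes f)g$ is an isomorphism
$$\bigoplus_\nu\Gamma_\nu(|\bX|)\otimes\Phi_\nu(|\bY|)\longrightarrow\Phi_0(|\bX\bY|).$$
By (\ref{key}) and the identity just proved, it intertwines $\bar\tau\otimes\tau$ with $\tau$. The inclusions of the summands and the projections onto them therefore give simplicial maps
$$m_\nu:C(\Phi_0,\Gamma_\nu)\times C^{0\nu}\to C^{00},\qquad m'_\nu:C(\Gamma_\nu,\Phi_0)\times C^{\nu0}\to C^{00},$$
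with $m_0=m_0'=m$. Computing $\Delta_0$ in a basis adapted to the decomposition, we find
$$\Delta_0m=\sum_\nu(m_\nu\times m_\nu')\circ(\mbox{flip of the middle factors})\circ(\Delta_{\Gamma_\nu}\times\Delta_{\Phi_\nu}).$$
The sum is finite on each element. For $\nu\neq0$ the term factors through a product with the acyclic factor $C^{0\nu}$, so it is zero on homology. The term $\nu=0$ gives the bialgebra axiom. The counit $[\bX;\xi\otimes x]\mapsto\xi(x)$ is multiplicative, and $\Lambda_0=\bC$.
\end{proof}

The next lemma is classical, see \cite{br,mm}.

\begin{lemma}\label{browder}
A finite-dimensional connected graded bialgebra over $\bC$ is an exterior algebra on generators of odd degree. It has no nonzero endomorphism of odd degree that is both a derivation and a coderivation.
\end{lemma}
\begin{proof}
A nonzero primitive of even degree would have all its powers nonzero. So nonzero homogeneous primitives are odd, and by duality so are indecomposables.

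Suppose the graded commutator $[x,y]$ is nonzero and of least possible degree. Then $x$ and $y$ are indecomposable and $[x,y]$ is primitive, which contradicts the parities. So the algebra is graded commutative, and Hopf's theorem applies.

Likewise, let $\partial$ be an odd derivation and coderivation, and let $x$ have least degree with $\partial x\neq0$. Then $x$ is indecomposable and $\partial x$ is primitive, which is again impossible.
\end{proof}

\subsection{The spectral sequence}

The column filtration of Connes' $(b,\mathsf B)$-bicomplex of a cyclic module $M$ gives a spectral sequence converging to $HC_*(M)$. Its first page has a copy of $H_*(M)$ in each column $p\ge0$. If the differentials before the $k$th vanish, then the $k$th maps column $p$ to column $p-k$ by a natural operator $\partial_k$ of degree $2k-1$ on $H_*(M)$. By the Eilenberg--Zilber theorem for cyclic modules \cite[Section 4.3]{loday}, $\partial_k$ obeys the Leibniz rule on $H_*(M\times M')$ as long as the earlier differentials vanish for both factors.

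\begin{prop}\label{ss}
Assume that $\Lambda$ is finite-dimensional.
\begin{enumerate}
\item $HC_n(C^{00})\cong\bigoplus_{k\ge0}\Lambda_{n-2k}$, and $\sS$ is surjective.
\item Suppose that $\Lambda_1=0$ and that $\sS^2:HC_4(C^{\lambda\lambda})\to HC_0(C^{\lambda\lambda})$ is zero. Then $\sS^2=0$ in all degrees, and $HC_n(C^{\lambda\lambda})\cong\Lambda'_n\oplus\Lambda'_{n-2}$. Here $\Lambda'$ is obtained from the exterior algebra $\Lambda$ by omitting one generator of degree three.
\end{enumerate}
\end{prop}
\begin{proof}
Since $m$ and $\Delta_0$ are cyclic maps, the first nonzero $\partial_k$ for $C^{00}$ would be a derivation and a coderivation of $\Lambda$. By Lemma \ref{browder} there is none, which proves 1.

It follows that the first nonzero $\partial_k$ for $C^{\lambda\lambda}$ is right $\Lambda$-linear. As $\partial_1e_\lambda\in e_\lambda\Lambda_1=0$, we get $\partial_1=0$. Next, $\partial_2(e_\lambda a)=e_\lambda\gamma a$ for some $\gamma\in\Lambda_3$. If $\gamma$ were zero, the class $e_\lambda$ in column two would survive, and $\sS^2$ would map it to $e_\lambda\neq0$. So $\gamma\neq0$.

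Since $\Lambda_1=0$, we may take $\gamma$ as one of the exterior generators, and then multiplication by $\gamma$ is exact on $\Lambda$. The third page therefore consists of $\Lambda/\gamma\Lambda$ in columns $0$ and $1$, and is zero elsewhere. This proves 2.
\end{proof}

\section{No dimension drop for arbitrary $q$}\label{s5}

\subsection{Integral forms}

Let $G$ be a connected complex semisimple group of dimension $N$ and rank $r$. Let $Q\subseteq P_G\subseteq P$ be its root, character and weight lattices. Short roots in each simple factor have square length $2$. Fix a positive integer $L$ with $L(P,P)\subseteq\mathbb Z$, and put $\cA=\bC[v^{\pm1}]$ and $q=v^L$.

Let $\check U$ be the quantised enveloping algebra over $\bC(v)$ with generators $E_i$, $F_i$ and $K_\nu$, $\nu\in P$. Our conventions are those of \cite{ks}, so $\Delta E_i=E_i\otimes K_i+1\otimes E_i$. By a lattice we mean a type one module over Lusztig's divided power algebra \cite{lu} that has weights in $P_G$ and is free of finite rank over $\cA$. The matrix coefficients of lattices span a torsion-free coribbon Hopf algebra $H_\cA$, with transmutation $B_\cA$. The twist of the Weyl module of highest weight $\lambda$ is
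$$\theta_\lambda=q^{(\lambda,\lambda+2\rho)}.$$
Specialising $v$ to any $v_0\in\bC^\times$ gives $H=\bC_q[G]$ and its transmutation $B$.

Write $E^{(\bm)}$, $F^{(\bm)}$ for the PBW monomials in divided powers, and $|\bm|$ for the weight of $E^{(\bm)}$. Write $\tilde E^\bm$, $\tilde F^\bm$ for the PBW monomials in $\tilde E_\beta=(q_\beta-q_\beta^{-1})E_\beta$ and $\tilde F_\beta=(q_\beta-q_\beta^{-1})F_\beta$. The elements
$$\tilde E^\bn K_{2\nu-|\bn|}\tilde F^\bm,\qquad\nu\in P_G,$$
are an $\cA$-basis of a subalgebra $U_\cA\subset\check U$. It is the intersection of the De Concini--Procesi form \cite[Section 12]{dp} with the subalgebra generated by the $E_iK_i^{-1}$, $F_i$ and $K_{2\nu}$.

The generators $\tilde E_\beta K_{-\beta}$ and $\tilde F_\beta$ commute up to powers of $q$, modulo terms that are lower in the lexicographic order of \cite[Section 10]{dp}. There are finitely many such relations, so we can give these generators positive integer degrees for which the lower terms have smaller degree. For the resulting filtration, $\gr U_\cA$ is a ring of $q$-commuting polynomials in $N-r$ variables over the Laurent polynomial ring $\cA[2P_G]$. The same holds after specialisation.

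We need the theorem of Joseph and Letzter and of Caldero, in the following form (see \cite{jl} and \cite[Chapter 3]{vy}). Over $\bC(v)$, and at any $q$ that is not a root of unity, $l(b)=(b\otimes\id)(\cR_{21}\cR)$ embeds $B$ in $\check U$ and maps $V_\lambda^*V_\lambda$ onto $\mathrm{ad}(\check U)K_{2\lambda}$. Here $\cR$ is the universal R-matrix. Integral versions such as the following are also known, see \cite{bro}.

\begin{lemma}\label{loc}
The image $l(B_\cA)$ lies in $U_\cA$ and contains $K_{2\lambda}$ for dominant $\lambda\in P_G$. These elements are normal in $l(B_\cA)$, and inverting them gives $U_\cA$.
\end{lemma}
\begin{proof}
By \cite[Section 8.3]{ks}, $\cR$ is its Cartan part times
$$\sum c_\bm E^{(\bm)}\otimes\tilde F^\bm=\sum c_\bm\tilde E^\bm\otimes F^{(\bm)},$$
where the $c_\bm$ are units of $\cA$. So for $x$ of weight $\nu$ there are units $c_{\bm\bn}$ with
$$l[X;\xi\otimes x]=\sum_{\bm,\bn}c_{\bm\bn}\,\xi(F^{(\bn)}E^{(\bm)}x)\,\tilde E^\bn K_{2\nu+2|\bm|-|\bn|}\tilde F^\bm\in U_\cA .$$
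Let $X$ be a Weyl module and $x$ its generator of highest weight $\lambda$. Only $\bm=0$ contributes, and for $\xi$ dual to $x$ we get $K_{2\lambda}$. If $\lambda$ is sufficiently dominant, the $F^{(\bn)}x$ with $|\bn|=\beta$ are a basis of their weight space. A suitable $\xi$ then gives $\tilde E_\beta K_{2\lambda-\beta}$. The dual argument, in a dual Weyl module with $\xi$ supported in the highest weight, gives $K_{2\lambda}\tilde F_\beta$. Finally, $K_{2\lambda}$ is normal because $l(B_\cA)$ is spanned by weight vectors.
\end{proof}

Localisation commutes with specialisation. Hence over $\cA$, and after any specialisation,
\begin{equation}\label{torloc}
\Tor_*^B(M,\mathrm{triv})\cong\Tor_*^U(M,\mathrm{triv})
\end{equation}
for every right $B$-module $M$ on which the $K_{2\lambda}$ act invertibly.

\subsection{The top degree}

\begin{lemma}\label{rank}
The $\cA$-module $\Tor_n^{B_\cA}(\cA,\cA)$ is finitely generated, of rank $\dim H_n(G,\bC)$.
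\end{lemma}
\begin{proof}
Finite generation follows from (\ref{torloc}), as the filtration shows that $U_\cA$ is Noetherian. To find the rank, put $k=\bC(v)$. Let $A\subset\check U$ be either $U_\cA\otimes k$, with $P'=2P_G$, or the usual $U_q(\mathfrak g)$, with $P'=Q$. Then $\check U=\bigoplus_{\nu\in P/P'}K_\nu A$. The module $\check U\otimes_Ak$ is the sum of the one-dimensional modules $k_\chi$, where $\chi$ runs over the characters of $P/P'$. So
$$\Tor_*^A(k,k)=\bigoplus_\chi\Tor_*^{\check U}(k,k_\chi).$$
Conjugation by $K_\nu$ acts trivially on these groups. On the part of weight $\beta$ of the bar complex it acts by $q^{(\nu,\beta)}\chi(\nu)$. Since $\chi$ has finite order, only $\chi=1$ contributes. Thus both choices of $A$ give the same Tor groups.

For simple $\mathfrak g$, Drupieski \cite{dr} proved that $\Ext^*_{U_q(\mathfrak g)}(k,k)$ is an exterior algebra with generators in the same degrees as $H^*(\mathfrak g,\bC)\cong H^*(G,\bC)$. The semisimple case follows by the K\"unneth formula.
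\end{proof}

\begin{thm}\label{top}
For every $G$ and every $q\in\bC^\times$, we have $H_n^{\Psi,\theta}(B,B)=0$ for $n>\dim G$, and
$$H_{\dim G}^{\Psi,\theta}(B,B)\cong B^{\rm tr}\supseteq Z\neq0 .$$
\end{thm}
\begin{proof}
Let $U$ be the specialisation of $U_\cA$. The ring $\gr U$ is Noetherian of global dimension $N$. Its variables form a regular sequence of normal elements, with quotient a Laurent polynomial ring in $r$ variables. So $\Ext^n_{\gr U}(\bC,\gr U)$ is one-dimensional for $n=N$ and zero otherwise.

By the standard comparison for filtered rings \cite[Chapter 2]{bj}, the left $U$-module $\bC$ has a resolution $P_*$ of length $N$ by finitely generated projectives. Moreover $\Ext^n_U(\bC,U)=0$ for $n\neq N$, and $D=\Ext_U^N(\bC,U)$ has dimension at most one. Thus $\Hom_U(P_*,U)$ is a projective resolution of $D$, and
$$\Tor_N^U(M,\bC)\cong\Hom_U(D,M)$$
for all right modules $M$. By Lemma \ref{rank} and the universal coefficient theorem, $\Tor_N^U(\bC,\bC)\neq0$. So $D$ is the trivial module. Now take $M=R(B)$, on which $K_{2\lambda}$ acts by the invertible operator $K_{-2\lambda}\triangleright$, and use Lemma \ref{ft} and (\ref{torloc}).
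\end{proof}

\section{Braided homology of $\bC_q[G]$}\label{s6}

From now on $q=v_0^L$ is not a root of unity. Then $H=\bC_q[G]$ is cosemisimple, with simple comodules $V_\lambda$ for dominant $\lambda\in P_G$. For $\lambda\neq0$ the scalar $\theta_\lambda$ has infinite order, so Sections \ref{s3} and \ref{s4} apply. The algebra $Z$ has the quantum traces of the $V_\lambda$ as a basis, and is isomorphic to $\bC[G]^G$. The monoidal automorphisms of the identity of $\cC_f$ are the characters of $P_G/Q$, that is, the elements of the centre of $G$.

\subsection{Ribbon automorphisms}

The following extends \cite[Lemma 6.3]{hk}.

\begin{prop}\label{aut}
The ribbon automorphisms of $B$ are the maps $\theta z_*$, with $z$ in the centre of $G$.
\end{prop}
\begin{proof}
If $\sigma$ is a ribbon automorphism, then $\alpha=\theta^{-1}\sigma$ is a colinear algebra automorphism. Embed $B$ by $l$ in the specialisation of $\check U$, which is a domain. As $\alpha$ preserves weights, $\alpha(K_{2\lambda})$ and $K_{2\lambda}$ obey the same commutation rule with all weight vectors of $B$. So $z_\lambda=K_{-2\lambda}\alpha(K_{2\lambda})$ commutes with $B$, hence with $U$. It therefore has weight zero and is central in $\check U$.

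By equivariance, $\alpha$ is multiplication by $z_\lambda$ on $V_\lambda^*V_\lambda=\mathrm{ad}(\check U)K_{2\lambda}$. It follows that $z_\nu=z_\lambda z_{\lambda'}$ whenever $V_\nu\subseteq V_\lambda V_{\lambda'}$. Some tensor power of $V_\lambda$ contains $\bC$. So $z_\lambda$ has finite order and, lying in a domain, is a scalar.
\end{proof}

\subsection{Varying the parameter}

Let $\cO$ be the local ring of $\cA$ at $v_0$, and put $h=v-v_0$. All nonzero quantum integers are units in $\cO$, and so are the $\theta_\lambda-1$ with $\lambda\neq0$. Over $\cO$ every lattice is a direct sum of Weyl modules. The constructions of Sections \ref{s3} and \ref{s4} are therefore defined over $\cO$.

\begin{prop}\label{betti}
The algebra $\Lambda$ is an exterior algebra on generators of degrees $2m_1+1,\dots,2m_r+1$, where the $m_i$ are the exponents of $G$. In particular $\Lambda_n\cong H_n(G,\bC)$ and $\Lambda_1=0$.
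\end{prop}
\begin{proof}
Let $M$ be the chain complex of $C^{00}$ over $\cO$. It consists of free modules, and $H_*(M/hM)=\Lambda$. The proof of Proposition \ref{hoch} gives $H_*(M)=\Tor_*^{B_\cO}(\cO,\cO)$. By Lemma \ref{rank}, $H_n(M)$ is finitely generated of rank $\dim H_n(G,\bC)$. Also $\Lambda_n=0$ for $n>N$, by the proof of Theorem \ref{top}. So $\Lambda$ is finite-dimensional and Lemma \ref{browder} applies.

The product and coproduct come from chain maps over $\cO$. Hence the first nonzero differential in the Bockstein spectral sequence of $M$ would be a derivation and a coderivation of $\Lambda$, of degree $-1$. There is none, so $H_*(M)$ is free and $\dim\Lambda_n=\dim H_n(G,\bC)$. An exterior algebra's Poincar\'e polynomial determines the degrees of its generators.
\end{proof}

The cochain $\phi$ in the next proof is the Davydov--Yetter cocycle \cite{yetter} of the deformation in $q$.

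\begin{prop}\label{period}
For $\lambda\neq0$, the map $\sS^2:HC_4(C^{\lambda\lambda})\to HC_0(C^{\lambda\lambda})$ is zero. The same holds for $\bar C^{\lambda\lambda}$.
\end{prop}
\begin{proof}
Let $D^n$ be the space of natural endomorphisms of the functor $\bX\mapsto X_0\cdots X_n$. It is dual to $\bigoplus_\lambda C_n^{\lambda\lambda}$ under the pairing $\langle f,[\bX;\xi\otimes x]\rangle=\xi(fx)$. Its cocyclic operator is
$$(tf)_{X_0,\dots,X_n}=\tau^{-1}f_{X_n,X_0,\dots,X_{n-1}}\,\tau .$$
Let $b$ be the alternating sum of all cofaces, and $b'$ the sum with the last one omitted.

Reduce the category of lattices over $\cO$ modulo $h^2$. The result is a ribbon category with underlying linear category $\cC_f\otimes\bC[h]/(h^2)$. By lifting bases of the spaces $\Hom(V_\nu,V_\lambda V_{\lambda'})$, we identify its tensor functor with the undeformed one. Its associator $a:(XY)W\to X(YW)$, its map $\tau$ and its twist then take the forms
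$$1+h\phi,\qquad\tau(1+hs),\qquad\theta(1+hc),$$
with $\phi\in D^2$, $s\in D^1$ and $c\in D^0$. On $V_\lambda$, the endomorphism $c$ is the scalar $L(\lambda,\lambda+2\rho)/v_0$.

With associators inserted, the second identity in (\ref{tau}) reads
$$a_{Y,W,X}\,\tau_{X,YW}\,a_{X,Y,W}=\tau_{WX,Y}\,a_{W,X,Y}^{-1}\,\tau_{XY,W}.$$
The coefficients of $h$ in the pentagon axiom, in this identity, and in the third identity of (\ref{tau}) give, respectively,
\begin{equation}\label{three}
b'\phi=\id\otimes\phi+\phi\otimes\id,\qquad\phi+t\phi+t^2\phi=bs,\qquad s+ts=b'c .
\end{equation}
Put $\psi=\id\otimes\phi\in D^3$. By naturality of $\tau$ we have $t\psi=\phi\otimes\id$, and
\begin{equation}\label{four}
\psi+t\psi=b'\phi,\qquad b\psi=\id\otimes(\id\otimes\phi-b'\phi+\phi\otimes\id)=0 .
\end{equation}

Now consider the cyclic bicomplex of $D^*$ \cite[Section 2.4]{loday}. Its columns carry $b$ and $-b'$ alternately. In row $n$ its horizontal maps are alternately $1-(-1)^nt$ and $\sum_{j=0}^n((-1)^nt)^j$. Place $\psi,\phi,-s,-c$ in columns $0,1,2,3$. By (\ref{three}) and (\ref{four}), the coboundary of this cochain has only one nonzero component, namely $-c$ in column $4$. So $c$ vanishes on the image of $\sS^2:HC_4\to HC_0$.

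Since $HC_0(C^{\lambda\lambda})=\bC e_\lambda$ and $\langle c,e_\lambda\rangle\neq0$, the claim follows. For the mirror the argument is the same, with the scalar $c$ changing sign.
\end{proof}

\subsection{The homology in all degrees}

Recall that $\Lambda\cong H_*(G,\bC)$ has Poincar\'e polynomial $\prod_i(1+x^{2m_i+1})$. The space $\Lambda'$ has this polynomial divided by $1+x^3$. Let $Z^+\subset Z$ and $H^+\subset H$ be the sums of the components that belong to $\lambda\neq0$.

\begin{thm}\label{main}
Let $G$ be a connected complex semisimple group, let $q$ not be a root of unity, and let $B$ be the transmutation of $\bC_q[G]$. Then for all $n\geq0$:
\begin{enumerate}
\item $H_n^{\Psi,\theta}(B,B)\cong Z\otimes\Lambda_n$ as modules over $Z\cong\bC[G]^G$.
\item $HC_n^{\Psi,\theta}(B)\cong\bigl(\bigoplus_{k\ge0}\Lambda_{n-2k}\bigr)\oplus\bigl(Z^+\otimes(\Lambda'_n\oplus\Lambda'_{n-2})\bigr)$.
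\item $HP_n^{\Psi,\theta}(B)\cong\bigoplus_{k\equiv n\bmod2}\Lambda_k$.
\item For every ribbon automorphism $\sigma\neq\theta$, the groups $H_n^{\Psi,\sigma}(B,B)$, $HC_n^{\Psi,\sigma}(B)$ and $HP_n^{\Psi,\sigma}(B)$ are zero.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition \ref{aut}, any ribbon automorphism is $\theta z_*$ with $z$ of finite order. By (\ref{tau}), $T=\theta_{B^{\otimes(n+1)}}\circ z_*^{\otimes(n+1)}$. This operator is diagonalisable. On the isotypic component of $V_\lambda$ its eigenvalues are $\theta_\lambda$ times roots of unity, so $\id-T$ is invertible there for $\lambda\neq0$. All three theories are therefore computed by the coinvariant part, which Proposition \ref{iota} identifies with a direct summand of $\bar\cE^z$. For $z\neq\id$ this is acyclic by Proposition \ref{hoch}, which proves 4.

For $z=\id$ the coinvariant part is $\bigoplus_\lambda\bar C^{\lambda\lambda}$. Coinvariant elements braid trivially, so $\iota$ respects multiplication by $Z$ on the first factor. Part 1 now follows by taking coinvariants in Proposition \ref{hoch} for the mirror, since $\bar C^{00}=C^{00}$.

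Part 2 follows from Propositions \ref{ss}, \ref{betti} and \ref{period}. They also show that $\sS$ is surjective on the summand $\lambda=0$, and that $\sS^2=0$ on the sum of the others. So the Mittag-Leffler condition holds, and $HP_n$ is the inverse limit of the groups $HC_{n+2k}(C^{00})$. This gives 3.
\end{proof}

\begin{thm}\label{baezthm}
With $G$ and $q$ as above, give $H=\bC_q[G]$ Baez's braiding. Then
$$H_n^{\Psi,\id}(H,H)\cong H\otimes\Lambda_n,\qquad HP_n^{\Psi,\id}(H)\cong\bigoplus_{k\equiv n\bmod2}\Lambda_k,$$
$$HC_n^{\Psi,\id}(H)\cong\Bigl(\bigoplus_{k\ge0}\Lambda_{n-2k}\Bigr)\oplus\bigl(H^+\otimes(\Lambda'_n\oplus\Lambda'_{n-2})\bigr).$$
In particular $H_1^{\Psi,\id}(H,H)=0$, whereas $HH_1(\bC[G])=\Omega^1(G)$.
\end{thm}
\begin{proof}
By Example \ref{baezex} the paracyclic module is $\cE$, so the first formula is Proposition \ref{hoch}. The summands of (\ref{decomp}) with $\lambda\neq\nu$ are acyclic and contribute to none of the three theories. The others are treated as in the previous proof.
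\end{proof}

\begin{example}\label{sl2}
Let $G=SL(2)$. We use the generators $u,x,y,z$ of $B$ from \cite[Section 6]{hk}, where $\theta$ is called $\sigma_+$. Then $Z=\bC[t]$ with $t=u+z$, and Theorem \ref{main} gives
$$\begin{array}{c|ccccc}
n&0&1&2&3&\ge4\\ \hline
H_n^{\Psi,\theta}(B,B)&\bC[t]&0&0&\bC[t]&0\\
HC_n^{\Psi,\theta}(B)&\bC[t]&0&\bC[t]&\bC&\bC
\end{array}$$
For the other ribbon automorphism $\sigma_-$ all groups vanish.

The entry $H_3\cong\bC[t]$ can be checked against \cite{hk}. There $H_3$ is identified with the space of invariants of $R(B)$, and the formula
$$u^jz^k\btl y=q^2yu^{j-1}\bigl[q^{-2j}(z+(1-q^{-2})u)^k-z^k\bigr]$$
is derived. It gives $u\btl y=(1-q^2)y$ and $z\btl y=(q^2-1)y$, so $t\btl y=0$. The last step of the proof of \cite[Theorem 6.5]{hk} overlooks this cancellation between monomials. The top group is free of rank one over $\bC[t]$ rather than one-dimensional. The conclusion of \cite{hk} that there is no dimension drop is unaffected.
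\end{example}

\end{document}
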